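\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand{\SU}{\mathcal{SU}}
\newcommand{\cs}{\mathcal S}
\newcommand{\cm}{\mathcal M}
\newcommand{\cp}{\mathcal P}
\newcommand{\ce}{\mathcal E}
\newcommand{\cv}{\mathcal V}
\newcommand{\cg}{\mathcal G}
\newcommand{\co}{\mathcal O}
\newcommand{\cn}{\mathcal N}
\newcommand{\ct}{\mathcal T}
\newcommand{\cb}{\mathcal B}
\newcommand{\At}{\mathfrak A}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbP}{\mathbb P}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\gon}{\operatorname{gon}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\End}{\mathcal{E}nd}
\newcommand{\sHom}{\mathcal{H}om}

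\title{A Torelli Theorem for Rational Maps of Moduli Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}\label{s:intro}

Varieties are complex unless another ground field is named, and curves are
smooth, connected and projective unless they are given as subvarieties.
Given a line bundle $L$ of any degree on a curve $X$, we write $\SU_X(n,L)$
for the moduli space of semistable bundles of rank $n$ with determinant $L$,
and $\SU^s_X(n,L)$ for its stable locus. Two curves $X$ and $Y$ will occur,
both of genus at least $2$, with ranks $n,m\ge2$. The letter $g$ is reserved
for the genus of $Y$. We exclude the case in which $X$ has genus $2$ and $n=2$.

The Torelli theorem for these spaces says that an isomorphism
$\SU_X(n,L)\simeq\SU_Y(n,M)$ forces $X\simeq Y$. When rank and degree are
coprime, however, the spaces are rational \cite{KS}, so a birational map can
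forget the curve completely. We ask how complicated a rational map has to be
before it can do so.

The group $\operatorname{Pic}\SU^s_X(n,L)$ is infinite cyclic \cite{DN}. Thus
for any rational map
\[
f\colon \cs=\SU^s_X(n,L)\dashrightarrow\cm=\SU_Y(m,M)
\]
there is a rational number $e\ge0$ with $f^*K_\cm=eK_\cs$. We call $e$ the
\emph{degree} of $f$. It is the analogue of the degree of the polynomials
defining a map of projective spaces, and should not be confused with the
number of sheets. Isomorphisms have degree $1$.

\begin{thm}\label{thm:torelli}
Let $f\colon\SU_X(n,L)\dashrightarrow\SU_Y(n,M)$ be a dominant rational map of
degree $e$. Suppose that either
\begin{enumerate}
\item[(a)] $e\le\dfrac{(n-1)(g-1)}{4n}$, or
\item[(b)] $e<\dfrac{(n-1)(g-1)}{n}$ and $e$ is less than the gonality $\gon(Y)$.
\end{enumerate}
Then $X\simeq Y$.
\end{thm}

The curves need not be general, their genera are not assumed equal, and the
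degrees of $L$ and $M$ are arbitrary. For fixed $n$ the range has the correct
order of magnitude.

\begin{prop}\label{prop:sharp}
There is a constant $C(n)$ such that, for any two curves $X,Y$ of genus
$g\ge3$ and any $L,M$, there is a dominant rational map
$\SU_X(n,L)\dashrightarrow\SU_Y(n,M)$ of degree at most $C(n)\,g$.
\end{prop}

\begin{cor}
Suppose that $X\not\simeq Y$. Then every birational map
$\SU_X(n,L)\dashrightarrow\SU_Y(n,M)$ has degree greater than $(g-1)/8$. If
$g\ge3$ and $(g,n)\ne(3,2)$, neither the two moduli spaces nor their stable
loci are isomorphic.
\end{cor}

\begin{proof}
For the first assertion use (a) and $(n-1)/4n\ge1/8$. For the second use (b)
with $e=1$.
\end{proof}

Theorem \ref{thm:torelli} comes from a structure theorem which allows the
ranks to differ and does not require dominance. Its statement involves two
invariants of a bundle $V$ of rank $m$ on $Y$. The first is the Segre invariant
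\[
s(V)=\min\{\rk W\cdot\deg V-m\deg W \;:\; W\subset V,\ 0<\rk W<m\}.
\]
The second, $\tau(V)$, is the least colength of a subsheaf $V'\subset V$ such
that $h(V')\subset V$ for some nonzero traceless rational endomorphism $h$ of
$V$. For general $V$ we shall see that $s(V)\ge(m-1)(g-1)$ and
$m\tau(V)>(m-1)(g-1)$.

For a divisor $D>0$ on $X$, the trivializations of $E|_D$ compatible with the
determinant form a principal bundle $\widetilde\cs_D\to\cs$ with group
$G_D=SL_n(\co_D)/\mu_n$. A homomorphism $\rho\colon G_D\to PGL_m$ gives a
$PGL_m$-bundle $\cp_\rho$ on $\cs$. We call these bundles, and the trivial
bundle, \emph{tautological}. The simplest example has fibre $\bbP(E_x)$ at
$E$. The same definition applies over any algebraically closed extension of
$\bbC$.

If $f$ maps an open set $U\subset\cs$ into the stable locus $\cm^s$, the
universal projective bundle pulls back to a $PGL_m$-bundle $\cp$ on $Y\times U$.

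\begin{thm}\label{thm:structure}
Let $f\colon\cs\dashrightarrow\cm^s$ be a rational map of degree $e$ satisfying
one of the following conditions.
\begin{enumerate}
\item[(A)] The image of $f$ contains a bundle $V$ with $ne<s(V)$ and
$4ne<m\tau(V)$.
\item[(B)] $f$ is dominant, $ne<(m-1)(g-1)$ and $ne<m\gon(Y)$.
\end{enumerate}
Then $f$ is a morphism to $\cm^s$ on an open set $U$ whose complement has
codimension at least $2$, and:
\begin{enumerate}
\item[(i)] The restriction of $\cp$ to the geometric generic point of $Y$ is
tautological.
\item[(ii)] Suppose $m\le n$. Over $Y^\circ\times U$, for some dense open
$Y^\circ\subset Y$, either $\cp$ is trivial, or $m=n$ and $\cp$ is the pullback
of the universal projective bundle, or of its dual, by a morphism $Y\to X$.
\item[(iii)] If $f$ is dominant, there is an irreducible curve in $X\times Y$
which dominates both factors and has degree at most $m/n$ over $Y$.
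\end{enumerate}
\end{thm}

So, apart from modifications at finitely many points of $Y$, such a map is
built from a correspondence between the curves and a representation. Inverse
images and direct images of bundles are the basic examples.

In the coprime case, the Torelli theorem for isomorphisms is due to Mumford and
Newstead \cite{MN}, Narasimhan and Ramanan \cite{NR1}, and Tyurin \cite{Ty}.
The other degrees were treated by Kouvidakis and Pantev \cite{KP} using the
Hitchin map, and by Arapura and Sastry \cite{AS} using the intermediate
Jacobian of the stable locus. A birational map need not preserve the
intermediate Jacobian, so we use a different method. The work closest to ours
is that of Hwang and Ramanan \cite{HR} and of Sun \cite{Sun}, who recover $X$
from the Hecke curves of \cite{NR2}. Their argument rests on the fact that an
isomorphism takes Hecke curves to Hecke curves, which fails when $e>1$. The
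degree formula \eqref{eq:sun} is Sun's. The idea that triviality along a family
of rational curves produces a connection is familiar from Ward's twistor
construction \cite{Wa}.

We do not claim that the constants in Theorem \ref{thm:torelli} are optimal.
Our method also says nothing about maps of large degree. In particular it does
not decide whether the birational type alone determines the curve in the
non-coprime case.

\section{The Main Ideas}\label{s:ideas}

We keep the notation $\cs,\cm,f,e$ for the rest of the paper. We write $\ad E$
for the sheaf of traceless endomorphisms of $E$, and $\ad\ce$ for the universal
such sheaf on $X\times\cs$, which exists in every degree. Put $F=\bbC(Y)$. The
theorems are proved in \S\ref{s:main}, along the following lines.

\begin{step}
A rational curve of small degree through a bundle $V$ with large Segre
invariant is obtained by modifying $V$ at a few points (\S\ref{s:curves}). We
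apply this to the images of Hecke curves. It follows that $\cp_F$ is trivial
along a general Hecke curve, so each tangent vector to such a curve has a
canonical lift to $\cp_F$.
\end{step}

\begin{step}
The failure of these lifts to depend linearly on the tangent vector is measured
by a rational endomorphism of $V$ with few poles. Under our hypotheses no such
endomorphism exists. The estimates needed for a general $V$ are in
\S\ref{s:general}, and linearity is proved in \S\ref{ss:linear}.
\end{step}

\begin{step}
The lifts depend rationally on the point of $X$ at which the Hecke curve is
based, with poles along a divisor $D$. Serre duality turns them into a
connection on the pullback of $\cp_F$ to the space of bundles framed along $D$.
This connection is flat and the framed space is simply connected, which gives
the representation $\rho$ (\S\ref{ss:flat}).
\end{step}

\begin{step}
If $D$ did not move with the point of $Y$, the differential of $f$ would have
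small rank. So for dominant $f$ it moves, and it traces out the required curve
in $X\times Y$.
\end{step}

\section{Rational Curves of Small Degree}\label{s:curves}

\subsection{The degree formula}
For a bundle $\cv$ of rank $m$ on $Y\times\bbP^1$, let $V_t$ be its restriction
to $Y\times\{t\}$, and put
\[
\delta(\cv)=\tfrac12c_2(\End\cv)=\tfrac12c_1(\cv)^2-m\ch_2(\cv).
\]
The canonical bundle of $\cm$ is the determinant of cohomology of the
endomorphism bundle \cite{DN}. So if the $V_t$ are semistable with determinant
$M$, Grothendieck--Riemann--Roch shows that the induced map $\bbP^1\to\cm$ has
anticanonical degree $2\delta(\cv)$. Let $p\colon Y\times\bbP^1\to Y$ be the
projection.

\begin{lem}\label{lem:balanced}
Suppose that some $V_{t_0}$ is stable and that $\delta(\cv)<s(V_{t_0})$. Then,
after a twist by a line bundle from $\bbP^1$, the following hold.
\begin{enumerate}
\item[(a)] $\cv$ is trivial on the general fibre of $p$, and $\delta(\cv)=mk$
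for an integer $k\ge0$.
\item[(b)] Put $W=p_*\cv$. The determinant of $p^*W\to\cv$ has divisor
$p^*\Gamma$, where $\deg\Gamma\le k$. The support of $\Gamma$ consists of the
points over which $\cv$ is nontrivial.
\item[(c)] Every $V_t$ is stable.
\end{enumerate}
\end{lem}

\begin{proof}
First let $\cg$ be a torsion free sheaf of rank $r$ which is trivial on the
general fibre of $p$ and has degree $d$ on $Y\times\{t\}$. Riemann--Roch gives
$\chi(\cg)=d+r(1-g)+\ch_2(\cg)$. On the other hand
$\chi(\cg)=\chi(p_*\cg)-\operatorname{length}R^1p_*\cg$. Hence
\begin{equation}\label{eq:rr}
-\ch_2(\cg)=(d-\deg p_*\cg)+\operatorname{length}R^1p_*\cg .
\end{equation}
Both terms on the right are nonnegative, since $p_*\cg$ is a subsheaf of full
rank in $\cg|_{Y\times\{t\}}$ for general $t$.

Now extend the Harder--Narasimhan filtration of $\cv$ on the generic fibre of
$p$ to a filtration $0=\cv_0\subset\dots\subset\cv_l=\cv$ by saturated
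subsheaves. Write $\cv_i/\cv_{i-1}=\cg_i\otimes\co_{\bbP^1}(a_i)$, with $\cg_i$
as above and $a_1>\dots>a_l$. Let $r_i$ and $d_i$ be the rank and degree of
$\cg_i$, and put $k_i=-\ch_2(\cg_i)\ge0$ and $d=\sum d_i$. Then
$c_1(\cv)^2=2d\sum a_ir_i$ and $\ch_2(\cv)=\sum(a_id_i-k_i)$. Summation by parts
gives, for general $t$,
\begin{equation}\label{eq:sun}
\delta(\cv)=m\sum_{i=1}^lk_i+
\sum_{i=1}^{l-1}(a_i-a_{i+1})
\bigl(d\rk\cv_i-m\deg\cv_i|_{Y\times\{t\}}\bigr).
\end{equation}
Since $s$ is lower semicontinuous, each term of the second sum is at least
$s(V_{t_0})>0$. The hypothesis therefore forces $l=1$, which proves (a).

The determinant in (b) is a nonzero section of a line bundle of degree $0$ on
the fibres of $p$, so its divisor has the form $p^*\Gamma$. We have
$\deg\Gamma=d-\deg W\le k$ by \eqref{eq:rr}. The description of the support
follows from base change.

Finally, $W$ is a subsheaf of colength $\deg\Gamma$ in every $V_t$.
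Intersecting a subsheaf of $V_t$ with $W$ gives a subsheaf of $V_{t_0}$ of the
same rank, whose degree has dropped by at most $k$. Thus
$s(V_t)\ge s(V_{t_0})-mk>0$.
\end{proof}

\subsection{Hecke curves}\label{ss:hecke}
Let $E$ be a bundle of rank $n$ on $X$ with determinant $L$. Let $x\in X$, and
let $\nu\in\ad E_x\otimes T_xX$ have rank one. Since $\nu$ is traceless, it is
nilpotent. Its kernel and image determine elementary transformations
$E'\subset E\subset E''$ at $x$, and $E''/E'$ is a two dimensional vector space
supported at $x$. The lines in this space parametrize the bundles lying
strictly between $E'$ and $E''$. This family over $\bbP^1$ is the \emph{Hecke
curve} attached to $(E,x,\nu)$. It is constant away from $x$, and it has
$\delta=n$.

The tangent line to $\bbP^1$ at the point $E$ is
$\operatorname{Hom}(E/E',E''/E)=\bbC\nu$. With the appropriate sign convention,
the Kodaira--Spencer map sends $\nu$ to its image under the coboundary
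\[
\partial_x\colon\ad E_x\otimes T_xX\longrightarrow H^1(X,\ad E).
\]
By Serre duality, $\partial_x$ is the transpose of evaluation at $x$ on
$H^0(X,\ad E\otimes K_X)$. Rank one nilpotents span $\mathfrak{sl}_n$. Hence the
vectors $\partial_x\nu$ span $H^1(X,\ad E)$ as $(x,\nu)$ runs over any Zariski
dense set.

Let $\cb$ be the stack of rank $n$ bundles with an isomorphism $\det E\simeq L$.
It is smooth and irreducible, and its nonstable locus has codimension at least
$(n-1)(g(X)-1)\ge2$.

\begin{lem}\label{lem:hecke}
Fix $x\in X$, and let $Z\subset\cs$ be closed of codimension at least $2$. A
general Hecke curve at $x$ lies in $\cs\setminus Z$. Every Hecke curve contained
in $\cs$ meets every prime divisor of $\cs$.
\end{lem}

\begin{proof}
The stack of pairs $(E,\bbC\nu)$ is a flag bundle over $\cb$. It is also a
$\bbP^1$-bundle over the stack of pairs $E'\subset E''$. The points at which $E$
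is nonstable or lies in $Z$ have codimension at least $2$ in it, so they miss
the general $\bbP^1$.

For the second assertion, $\SU_X(n,L)$ is locally factorial with Picard group
$\mathbb Z$ and ample anticanonical class \cite{DN}. A prime divisor is thus a
positive rational multiple of $-K_\cs$, which has degree $2n$ on a Hecke curve.
\end{proof}

\section{Estimates for a General Bundle}\label{s:general}

Like $s$, the function $\tau$ is lower semicontinuous. Indeed, the pairs
$(V',h)$ of given colength, with $h$ taken up to scalars, form a proper scheme
over the base of any family.

\begin{lem}[Lange \cite{La}]\label{lem:segre}
A general $V\in\cm^s$ satisfies $s(V)\ge(m-1)(g-1)$.
\end{lem}

\begin{proof}
Suppose that the general $V$ has a subbundle of rank $r$ and of a given degree.
By generic smoothness we may choose such a subbundle $W$ which extends to every
first order deformation of $V$. The surjection
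$H^1(\End V)\to H^1(\sHom(W,V/W))$ is then zero. So $\chi(\sHom(W,V/W))\ge0$,
that is, $r\deg V-m\deg W\ge r(m-r)(g-1)$.
\end{proof}

\begin{lem}\label{lem:sub}
Let $V\in\cm^s$ be general. Every subbundle $\mathcal Z\subset\ad V$ satisfies
$h^0(\mathcal Z\otimes K_Y)\le(g-1)\rk\mathcal Z$.
\end{lem}

\begin{proof}
It suffices to find an effective divisor $B$ of degree $g-1$ with
$H^0(\ad V\otimes K_Y(-B))=0$, because restriction to $B$ is then injective on
$H^0(\mathcal Z\otimes K_Y)$. By semicontinuity one stable example is enough.

Let $P,Q\in U(m)$ be the clock and shift matrices, whose commutator is
$\exp(2\pi i/m)$. Send the standard generators $a_1,b_1,a_2$ of the surface
group to $P,Q^j,Q$, and the other generators to $1$. For suitable $j$, the
theorem of Narasimhan and Seshadri \cite{NS} attaches to this irreducible
projective representation a stable bundle $V$ of degree $\deg M$. We may twist
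it to have determinant $M$. The bundle $\ad V$ is a direct sum of nontrivial
line bundles $\xi$ of degree $0$. Each has $h^0(\xi\otimes K_Y)=g-1$, so a
general $B$ will do.
\end{proof}

\begin{prop}\label{prop:tau}
A general $V\in\cm^s$ satisfies $m\tau(V)>(m-1)(g-1)$.
\end{prop}

\begin{proof}
Let $\ell$ be the general value of $\tau$. Apply generic smoothness to a
dominating component of the reduced scheme of triples $(V,V',h)$. We obtain a
triple, with $V$ general, such that every first order deformation of $V$ extends
to the triple. (Deformations which change the determinant are accounted for by
twisting with line bundles.)

Let $\mathbb T$ be the space of first order deformations of the pair
$V'\subset V$, and let
\[
o\colon\mathbb T\longrightarrow H^1(\sHom(V',V))
\]
be the obstruction to extending $h$. The kernel of the forgetful map
$\mathbb T\to H^1(\End V)$ has dimension at most
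$\dim\operatorname{Hom}(V',V/V')=m\ell$. Since $\ker o$ maps onto $H^1(\End V)$,
we get $\rk o\le m\ell$.

Let $\mathcal D\subset\End V$ be the sheaf of endomorphisms preserving $V'$. The
composite of $H^1(\mathcal D)\to\mathbb T$ with $o$ is induced by
$a\mapsto ah-ha$. Its transpose is defined on $H^0(\sHom(V,V')\otimes K_Y)$.
Both $h$ and the inclusion lie in $\operatorname{Hom}(V',V)$, so by
Riemann--Roch this space has dimension at least
\[
m^2(g-1)-m\ell+2 .
\]
The kernel of the transpose consists of sections which commute with $h$ at the
generic point. The centralizer of $h$ is a subbundle
$\co_Y\oplus\mathcal Z\subset\End V$ with $\mathcal Z\subset\ad V$. As $h$ is
not scalar, its rank $z$ is at most $m^2-2(m-1)$. By Lemma \ref{lem:sub} the
kernel has dimension at most $g+(z-1)(g-1)=z(g-1)+1$. Therefore
\[
m\ell\ \ge\ \rk o\ \ge\ 2(m-1)(g-1)-m\ell+1 ,
\]
and the proposition follows.
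\end{proof}

Under condition (B) the poles will lie on a divisor which is known in advance.
For that situation we use the following lemma instead.

\begin{lem}\label{lem:fixed}
Let $\Gamma$ be an effective divisor on $Y$ with $h^0(\Gamma)=1$ and
$\deg\Gamma\le g-2$. Then $H^0(\ad V(\Gamma))=0$ for general $V\in\cm^s$.
\end{lem}

\begin{proof}
The stack of bundles of given rank and degree is irreducible, and the condition
is open and invariant under twisting. So we need only one example, stable or not.

Take $V_0=\bigoplus L_i$, where the $L_i$ are general line bundles whose degrees
differ by at most $1$ and add up to $\deg M$. Put $L_{ij}=L_i\otimes L_j^{-1}$.
For $i\ne j$ the line bundle $L_{ij}(\Gamma)$ is general of degree at most
$g-1$, so it has no sections. Thus $H^0(\ad V_0(\Gamma))$ consists of the
constant traceless diagonal matrices $\operatorname{diag}(c_i)$.

The obstruction to extending such a matrix in a direction
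$\kappa=(\kappa_{ij})\in H^1(\End V_0)$ has components
$(c_i-c_j)\kappa_{ij}\in H^1(L_{ij}(\Gamma))$. The map
$H^1(L_{ij})\to H^1(L_{ij}(\Gamma))$ is onto. Its target is nonzero when
$\deg L_{ij}\le0$, which holds for at least one ordering of each pair. A general
$\kappa$ therefore obstructs every nonzero section. The general member of a one
parameter deformation tangent to $\kappa$ is the required example.
\end{proof}

\section{The Hecke Connection}\label{s:connection}

Throughout this section $f$ satisfies (A) or (B). By semicontinuity in case (A),
and by Lemma \ref{lem:segre} in case (B), there is a dense open set
$U^\circ\subset\cs$ on which $f$ is defined and $ne<s(f(E))$. In case (A) we
shrink it so that $4ne<m\tau(f(E))$ as well.

\subsection{Lifting Hecke directions}
Since $\cm$ is projective, $f$ extends to a morphism to $\cm$ away from a set of
codimension $2$. Let $U$ be the preimage of $\cm^s$.

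\begin{lem}\label{lem:U}
The complement of $U$ in $\cs$ has codimension at least $2$, and $k=ne/m$ is an
integer. The bundle $\cp_F$ is trivial on every Hecke curve which lies in $U$
and meets $U^\circ$.
\end{lem}

\begin{proof}
Take a Hecke curve which lies in the domain of $f$ and meets $U^\circ$. A general
one does so, by Lemma \ref{lem:hecke}. By Tsen's theorem, the induced map
$\bbP^1\to\cm$ comes from a family of bundles over the generic point. Langton's
theorem \cite{Lt} extends this to a family $\cv$ of semistable bundles over
$\bbP^1$. Comparing anticanonical degrees gives $\delta(\cv)=ne$.

Lemma \ref{lem:balanced} now shows that $k$ is an integer, that $\cp_F$ is
trivial on the curve, and that the curve lies in $U$. By Lemma \ref{lem:hecke},
$\cs\setminus U$ contains no divisor.
\end{proof}

Consider the Atiyah sequence of $\cp$ in the directions of $U$,
\begin{equation}\label{eq:atiyah}
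0\longrightarrow\ad\cp\longrightarrow\At\longrightarrow T_U\longrightarrow0 ,
\end{equation}
a sequence of bundles on $Y\times U$. Its restriction to $Y\times\{E\}$ is
\begin{equation}\label{eq:atiyahE}
0\longrightarrow\ad V\longrightarrow\At_E\longrightarrow
T_EU\otimes\co_Y\longrightarrow0,\qquad V=f(E).
\end{equation}
The coboundary $T_EU\to H^1(\ad V)$ of this sequence is $df_E$, up to sign.

Let $\cn\subset\ad\ce\otimes T_X$ be the bundle over $X\times U$ of elements of
rank one. Call a point of $\cn_F$ \emph{good} if its Hecke curve lies in $U_F$
and $\cp_F$ is geometrically trivial on that curve. The good points form a dense
open set. A trivial bundle on $\bbP^1$ has a unique connection, so at a good
point $\partial_x\nu$ has a canonical lift
\[
\sigma(E,x,\nu)\in\At_F|_E .
\]
This lift is homogeneous of degree one in $\nu$. It is also regular on the good
set. Indeed, if $\pi$ is the family of good curves and $\mathcal A$ is the
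pullback to it of the Azumaya algebra of $\cp_F$, then
$\mathcal A=\pi^*\pi_*\mathcal A$, and this gives the connection along the
fibres of $\pi$.

Now let $(E,x,\nu)$ be a complex point with $E\in U^\circ$ whose Hecke curve lies
in $U$. Then $\sigma(\nu)=\sigma(E,x,\nu)$ is a rational section of $\At_E$ over
$Y$. Lemma \ref{lem:balanced} attaches to the curve a divisor $\Gamma_\nu$ of
degree at most $k$, and a subsheaf $W_\nu\subset V$ of colength $\deg\Gamma_\nu$
which contains $V(-\Gamma_\nu)$.

\begin{lem}\label{lem:poles}
Let $\sigma_0$ be a splitting of \eqref{eq:atiyahE} over an open subset of $Y$.
On that subset, the traceless rational endomorphism
$\sigma(\nu)-\sigma_0(\partial_x\nu)$ maps $W_\nu$ into $V$.
\end{lem}

\begin{proof}
Let $\cv$ be the family over the curve, twisted as in Lemma \ref{lem:balanced}.
The lift $\sigma(\nu)$ is induced by the meromorphic connection $\nabla$ along
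$\bbP^1$ for which local sections of $W_\nu=p_*\cv$ are horizontal. Let
$\nabla_0$ be any regular local connection along $\bbP^1$. Then
$\nabla-\nabla_0$ equals $-\nabla_0$ on $W_\nu$, so it maps $W_\nu$ into $V$.

The connection induced by $\nabla$ on $\det\cv=p^*(\det W_\nu(\Gamma_\nu))$ is
regular. So $\nabla-\nabla_0$ has regular trace, and its traceless part also
maps $W_\nu$ into $V$. Up to sign, that traceless part differs from
$\sigma(\nu)-\sigma_0(\partial_x\nu)$ by a regular endomorphism.
\end{proof}

\subsection{Linearity}\label{ss:linear}

\begin{prop}\label{prop:linear}
The map $\sigma$ is the restriction to $\cn_F$ of a rational homomorphism of
vector bundles $\ad\ce\otimes T_X\dashrightarrow\At_F$ over $(X\times U)_F$.
\end{prop}

\begin{proof}
It is enough to prove that $\sigma$ is linear in $\nu$ for a Zariski dense set of
complex points $(x,E)$. Write $N$ for the fibre of $\cn$ at $(x,E)$. We first
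show that, for a dense set of such points, there is a dense open cone
$N^\circ\subset N$ with the property
\begin{equation}\label{eq:four}
\nu_1,\dots,\nu_j\in N^\circ,\quad j\le4,\quad\sum\nu_i=0
\quad\Longrightarrow\quad\sum\sigma(\nu_i)=0 .
\end{equation}
Take $(x,E)$ general, and let $N^\circ$ consist of those $\nu$ whose curve lies
in $U$. If $\sum\nu_i=0$, then $h=\sum\sigma(\nu_i)$ is a rational section of
$\ad V$. Locally
\[
h=\sum\bigl(\sigma(\nu_i)-\sigma_0(\partial_x\nu_i)\bigr),
\]
so $h$ maps $\bigcap W_{\nu_i}$ into $V$ by Lemma \ref{lem:poles}.

In case (A), this intersection has colength at most $4k<\tau(V)$. Hence $h=0$.

In case (B), the divisors $\Gamma_\nu$ define a rational map from $\cn$ to a
symmetric power of $Y$ of degree at most $k<\gon(Y)$. That symmetric power
embeds in the Jacobian. For fixed $x$ the variety of pairs $(E,\nu)$ is
rationally connected, because $\cs$ is unirational. So for general $x$ the
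divisor takes a single value $\Gamma(x)$ on a dense open set of pairs. We have
$h^0(\Gamma(x))=1$, and $\deg\Gamma(x)\le g-2$ because $mk<(m-1)(g-1)$. Fix such
an $x$. Since $f$ is dominant, Lemma \ref{lem:fixed} gives
$H^0(\ad V(\Gamma(x)))=0$ for general $E$. Shrink $N^\circ$ so that
$\Gamma_\nu=\Gamma(x)$ on it. Then $h$ lies in this group, and again $h=0$. This
proves \eqref{eq:four}.

Consider a complex root subalgebra $\mathfrak{sl}_2$ which meets $N^\circ$. Any
three pairwise nonproportional nilpotents form a basis of it. So \eqref{eq:four}
shows that $\sigma$ is linear on $N\cap\mathfrak{sl}_2$. This finishes the proof
when $n=2$.

For $n\ge3$, the variety $\bbP(N)$ is the point--hyperplane flag variety, and the
components of $\sigma$ are rational sections of $\co(1)$ on $\bbP(N)_F$. The
conics $\bbP(N\cap\mathfrak{sl}_2)$ form a single orbit under $SL_n$. They have
degree $1$ on each of the two generators of the effective cone. Suppose that a
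component of $\sigma$ had a polar divisor. A general conic would meet that
divisor properly, and would avoid its intersection with the zero divisor. Such a
conic can be chosen over $\bbC$, since $SL_n(\bbC)$ is dense in $SL_{n,F}$. The
component would then have a pole on this conic, which is impossible. Thus the
components are regular sections of $\co(1)$, and these are linear forms on
$\mathfrak{sl}_n$ by the Borel--Weil theorem.
\end{proof}

The algebraic closure $\overline F$ is abstractly isomorphic to $\bbC$. We may
therefore apply \S\ref{ss:hecke}, and also analytic arguments, to the curve
$X_{\overline F}$ and its moduli space.

\begin{lem}\label{lem:D}
There is a divisor $D>0$ on $X_F$ such that $\sigma$ is a regular homomorphism
$\ad\ce\otimes T_X(-D)\to\At_F$ on $(X\times U)_F$.
\end{lem}

\begin{proof}
We work over $\overline F$, and must show that no polar divisor $Z$ of $\sigma$
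dominates $X$. Suppose that one does. For general $x$, the fibre $Z_x$ is a
nonempty divisor in $U$, and the general Hecke curve at $x$ is good. By Lemma
\ref{lem:hecke} this curve contains a point $E\in Z_x$.

Goodness is a property of the curve, so the fibre of $\cn$ at $(x,E)$ contains
good points. They form an open set, and hence span $\ad E_x\otimes T_xX$.
\'Etale locally near $(x,E)$ we can thus choose a frame of $\ad\ce\otimes T_X$
consisting of good points. The linear map $\sigma$ is regular on this frame, so
it is regular at $(x,E)$. This contradicts $(x,E)\in Z$.
\end{proof}

\subsection{The flat connection}\label{ss:flat}
Let $\operatorname{pr}\colon(X\times U)_F\to U_F$ be the projection, and put
\[
\ct=R^1\operatorname{pr}_*\bigl(\ad\ce(-D)\bigr),\qquad\text{so that}\qquad
\ct^*=\operatorname{pr}_*\bigl(\ad\ce\otimes K_X(D)\bigr).
\]
There is an exact sequence
\begin{equation}\label{eq:level}
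0\longrightarrow\operatorname{pr}_*(\ad\ce|_D)\longrightarrow\ct
\longrightarrow T_U\longrightarrow0 .
\end{equation}
First order deformations of a bundle framed along $D$, with fixed determinant,
are classified by $H^1(\ad E(-D))$. So over $\overline F$, \eqref{eq:level} is
the Atiyah sequence of the principal $G_D$-bundle $q\colon\widetilde U\to U$
obtained by restricting $\widetilde\cs_D$.

Transposing $\sigma$ and pushing forward gives a map $\At_F^*\to\ct^*$. Now
$\sigma$ lifts $\partial_x$, and $\partial_x$ is the transpose of evaluation. So
on $\Omega^1_U$ this map is the natural inclusion. Its dual is therefore a
homomorphism, defined over $F$,
\[
\theta\colon\ct\longrightarrow\At_F ,
\]
which commutes with the projections to $T_U$ in \eqref{eq:level} and
\eqref{eq:atiyah}. Equivalently, $\theta$ is a $G_D$-invariant connection on
$q^*\cp_{\overline F}$.

\begin{lem}\label{lem:flat}
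This connection is flat.
\end{lem}

\begin{proof}
By invariance, the curvature is a homomorphism
$\bigwedge^2\ct\to\ad\cp_{\overline F}$. We measure slopes of sheaves on $U$ by
their degree on a general Hecke curve. As the Picard number is one, this is a
positive multiple of the usual slope on the normal projective variety
$\SU_X(n,L)$. The bundle $\ad\cp_{\overline F}$ is trivial on a general Hecke
curve, so its subsheaves have degree at most $0$. In characteristic zero
$\mu_{\min}(\bigwedge^2\ct)\ge2\mu_{\min}(\ct)$. It therefore suffices to show
that every nonzero torsion free quotient $\mathcal Q$ of $\ct$ has positive
degree.

Choose enough distinct points $x_i\notin D$ that $H^1(\ad E(\sum x_i-D))=0$ for
all stable $E$. Then $\ct$ is a quotient of $\bigoplus\ad\ce_{x_i}$. So $\ct$ is
globally generated on any Hecke curve in $U$ based at a point $x$ outside $D$
and different from the $x_i$.

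Such a curve lifts to $\widetilde U$, because its family of bundles is constant
near $D$. This gives a map from $T_{\bbP^1}=\co(2)$ to the restriction of $\ct$.
At $E$, this map sends $\nu$ to the functional ``evaluate at $x$ and pair with
$\nu$'' on $H^0(\ad E\otimes K_X(D))$. These functionals span $\ct_E$ as
$(x,\nu)$ varies. Hence, on a general Hecke curve, $\mathcal Q$ is a globally
generated vector bundle which receives a nonzero map from $\co(2)$. Its degree
is positive.
\end{proof}

\begin{prop}\label{prop:rho}
Either $\cp_{\overline F}$ is trivial, or there are a divisor $D'>0$ on $X_F$ and
a homomorphism $\rho\colon G_{D'}\to PGL_m$ over $\overline F$, with injective
differential, such that $\cp_{\overline F}\simeq\cp_\rho$ on $U_{\overline F}$.
In the second case, the induced map of Lie algebra bundles
$\operatorname{pr}_*(\ad\ce|_{D'})\to\ad\cp_{\overline F}$ is defined over $F$.
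\end{prop}

\begin{proof}
Identify $\overline F$ with $\bbC$. The stack $\cb$ has the homotopy type of the
classifying space of the group of gauge transformations of determinant one
\cite{AB}. That group is connected, since $SU(n)$ is $2$-connected. So $\cb$ is
simply connected. The variety $\widetilde U$ is a principal bundle, with the
simply connected group $SL_n(\co_D)$, over an open substack of $\cb$ whose
complement has codimension at least $2$. Hence $\widetilde U$ is simply connected.

By Lemma \ref{lem:flat}, $q^*\cp_{\overline F}$ has holomorphic horizontal
sections, and $PGL_m$ permutes them simply transitively. The group $G_D$ acts on
them because the connection is invariant. Choosing one section gives a
holomorphic homomorphism $\rho\colon G_D\to PGL_m$ and an analytic isomorphism
$\cp_{\overline F}\simeq\cp_\rho$. Under this isomorphism, the restriction of
$\theta$ to $\operatorname{pr}_*(\ad\ce|_D)$ is the map induced by $d\rho$.

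The homomorphism $\rho$ is algebraic. This is automatic on a Levi subgroup,
which is semisimple. The Lie algebra $\mathfrak{sl}_n\otimes\co_D$ is perfect, so
its radical acts nilpotently in every finite dimensional representation. Thus
$\rho$ is polynomial on the unipotent radical as well.

The isomorphism is algebraic too. It is determined by the induced isomorphism of
adjoint bundles, which is a holomorphic section of an algebraic vector bundle on
$U$. Since $\SU_X(n,L)$ is normal and the complement of $U$ has codimension at
least $2$, this section extends to the reflexive extension of the bundle, and
GAGA applies.

The kernel of $d\rho$ is an ideal, so it equals $\mathfrak{sl}_n\otimes I$, where
$I\subset\co_D$ is the ideal of a divisor $D'\le D$. The ideal $I$ can be read
off from the kernel of $\theta$, so $D'$ is defined over $F$. The kernel of
$SL_n(\co_D)\to SL_n(\co_{D'})$ is connected. Hence $\rho$ is trivial if $D'=0$,
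and factors through $G_{D'}$ otherwise. The last assertion holds because the map
in question is induced by $\theta$.
\end{proof}

\section{Main Theorems}\label{s:main}

\subsection{The structure theorem}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
The assertion about $U$ is Lemma \ref{lem:U}, and (i) is Proposition
\ref{prop:rho}. Put $D'=0$ if $\cp_{\overline F}$ is trivial.

We prove (ii). Suppose first that $D'=0$. Regular functions on $U$ are constant,
so the global sections of the Azumaya algebra of $\cp_F$ form a central simple
$F$-algebra, and they trivialize it. By Tsen's theorem this is a matrix algebra.
Hence $\cp_F$ is trivial.

If $D'\ne0$, the injectivity of $d\rho$ gives $(n^2-1)\deg D'\le m^2-1$. Thus
$m=n$, and $D'$ is an $F$-point of $X$, that is, a morphism $\phi\colon Y\to X$.
Proposition \ref{prop:rho} then gives an isomorphism of Lie algebra bundles
$\phi^*\ad\ce\simeq\ad\cp_F$ over $F$. It identifies $\cp_F$ with the pullback of
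the universal projective bundle or of its dual. In both cases the isomorphism
over $F$ spreads out over some $Y^\circ\times U$.

We turn to (iii), and claim that $D'$ contains a point which is not defined over
$\bbC$. Suppose not. The isomorphism $\cp_{\overline F}\simeq\cp_\rho$ is defined
over a finite extension of $F$. Spreading it out, we find a finite set
$\Sigma\subset Y$ such that, for $y\notin\Sigma$, the bundle
$\cp|_{\{y\}\times U}$ is trivial or is associated with the fixed principal
bundle $\widetilde\cs_{D'}$. It is therefore trivial on every Hecke curve in $U$
based at a point outside $D'$. By Lemma \ref{lem:balanced}(b), the divisors
$\Gamma_\nu$ of these curves are supported in $\Sigma$. They have degree at most
$k$, so only finitely many occur.

Fix a general $E$, and put $V=f(E)$. Some divisor $\Gamma$ occurs for a Zariski
dense set of pairs $(x,\nu)$. For these pairs, Lemma \ref{lem:poles} says that
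$\sigma(\nu)$ is a global section of the pushout of \eqref{eq:atiyahE} along
$\ad V\to\ad V(\Gamma)$. Hence $df_E(\partial_x\nu)$ lies in the kernel of
\[
H^1(Y,\ad V)\longrightarrow H^1(Y,\ad V(\Gamma)).
\]
The vectors $\partial_x\nu$ span $T_E\cs$, so
\begin{equation}\label{eq:rank}
\rk df_E\le(m^2-1)\,k .
\end{equation}

In case (B) we have $k<g-1$. The same holds in case (A). Indeed, by
Riemann--Roch every $V$ has a line subbundle $W$ with $\deg V-m\deg W\le mg$.
Likewise it has a quotient line bundle $W'$ with $m\deg W'-\deg V\le mg$. So
$\deg W'-\deg W\le2g$. For an effective divisor $B$ of degree $3g$ there is then
a nonzero map $W'(-B)\to W$. This gives a rational endomorphism of $V$ of rank
one, which is regular on a subsheaf of colength $3g$. Its traceless part is
nonzero and is regular on $V(-B)$. This shows that $\tau(V)$ is finite, but for
the bound on $k$ it is simpler to use $s(V)$. By the Mukai--Sakai inequality
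\cite{MS}, every $V$ has a line subbundle $W$ with
$\deg V-m\deg W\le(m-1)g$. Hence $mk<s(V)\le(m-1)g$, and so $k\le g-1$.

It remains to exclude $k=g-1$ in case (A). If $f$ is dominant, equality must
then hold in \eqref{eq:rank}. So $\deg\Gamma=g-1$, and the classes
$df_E(\partial_x\nu)$ span $H^1(\ad V)$. Thus
$H^1(\ad V(\Gamma))=0$. This is compatible with \eqref{eq:rank}, so here we use
the hypothesis $4k<\tau(V)$, which would give $\tau(V)>4g-4$. We show instead
that $\tau(V)\le 4g-4$. Choose a line subbundle $W\subset V$ of maximal degree.
By \cite{MS},
\[
\mu(V)-\deg W\le\tfrac{m-1}{m}\,g,\qquad\text{so}\qquad
\mu(V/W)-\deg W\le g .
\]
Apply the same inequality to $(V/W)^*$, or take $W'=V/W$ if $m=2$. We obtain a
quotient line bundle $W'$ of $V/W$ with $\deg W'-\mu(V/W)<g$. Then
$c=\deg W'-\deg W\le2g-1$, and $c>0$ by stability. Every line bundle of degree at
least $g$ is effective. So there is an effective $B$ of degree $\max(c,g)\le2g-1$
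with $H^0(W'^{-1}\otimes W(B))\ne0$. The resulting rational endomorphism
$V\to W'\dashrightarrow W\to V$ is nonzero and nilpotent, hence traceless. It is
regular on the preimage of $W'(-B)$. Therefore
$\tau(V)\le2g-1\le4g-4$, as required.

So $k<g-1$ in both cases, and \eqref{eq:rank} gives $\rk df_E<\dim\cm$. This
contradicts dominance, and proves the claim.

A point of $D'$ which is not defined over $\bbC$ has as its closure an
irreducible curve in $X\times Y$ dominating both factors. Its degree over $Y$ is
at most the number $j$ of geometric points in the support of $D'$. Since $d\rho$
is injective, $\mathfrak{sl}_n^{\oplus j}$ has a faithful representation of
dimension $m$. An irreducible summand on which $i$ of the factors act
nontrivially has dimension at least $n^i\ge in$. Hence $jn\le m$.
\end{proof}

\subsection{The Torelli theorem}

\begin{proof}[Proof of Theorem \ref{thm:torelli}]
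Here $m=n$. Since $f$ is dominant, its image contains a general bundle.
Hypothesis (a) therefore implies condition (A), by Lemma \ref{lem:segre} and
Proposition \ref{prop:tau}. Hypothesis (b) is condition (B).

Theorem \ref{thm:structure}(iii) gives a curve of degree one over $Y$ which
dominates $X$. It is the graph of a nonconstant morphism $\phi\colon Y\to X$.
Dominance also gives
\[
(n^2-1)(g(X)-1)=\dim\cs\ge\dim\cm=(n^2-1)(g-1),
\]
so $g(X)\ge g\ge2$. By the Riemann--Hurwitz formula, $\phi$ is an isomorphism.
\end{proof}

\subsection{The order of growth}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
There is an integer $a$, depending only on $n$, such that $-aK$ is globally
generated on $\SU_X(n,L)$ \cite{PR}. This bundle is ample, so $d+1$ general
sections give a finite surjective morphism $u\colon\SU_X(n,L)\to\bbP^d$, where
$d=(n^2-1)(g-1)$.

After twisting, we may assume that $n(2g-1)<\deg M\le2ng$. Every $V\in\cm^s$ is
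then globally generated, so it is an extension
\[
0\longrightarrow\co_Y^{\,n-1}\longrightarrow V\longrightarrow M
\longrightarrow0 .
\]
The projective space of such extensions dominates $\cm$. A general linear
subspace of dimension $d$ therefore gives a dominant map
$v\colon\bbP^d\dashrightarrow\cm$.

On a line, the universal extension has subbundle $\co_{\bbP^1}(1)^{n-1}$ and
quotient $M$. By \eqref{eq:sun} it has $\delta=(n-1)\deg M\le2n^2g$. Sections of
powers of $-K_\cm$ extend to the whole stack of bundles with determinant $M$,
since the nonstable locus has codimension at least $2$. Consequently
$v^*(-K_\cm)=\co(b)$ with $b\le2\delta$. The dominant map $v\circ u$ has degree
$ab\le4an^2g$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} D. Arapura and P. Sastry, \emph{Intermediate Jacobians and Hodge
structures of moduli spaces}, Proc. Indian Acad. Sci. Math. Sci. 110 (2000);
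arXiv:math/9908037.

\bibitem{AB} M. F. Atiyah and R. Bott, \emph{The Yang--Mills equations over
Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A 308 (1983).

\bibitem{DN} J.-M. Drezet and M. S. Narasimhan, \emph{Groupe de Picard des
vari\'et\'es de modules de fibr\'es semi-stables sur les courbes alg\'ebriques},
Invent. Math. 97 (1989).

\bibitem{HR} J.-M. Hwang and S. Ramanan, \emph{Hecke curves and Hitchin
discriminant}, Ann. Sci. \'Ecole Norm. Sup. 37 (2004).

\bibitem{KS} A. King and A. Schofield, \emph{Rationality of moduli of vector
bundles on curves}, Indag. Math. 10 (1999); arXiv:math/9907068.

\bibitem{KP} A. Kouvidakis and T. Pantev, \emph{The automorphism group of the
moduli space of semi stable vector bundles}, Math. Ann. 302 (1995).

\bibitem{La} H. Lange, \emph{Zur Klassifikation von Regelmannigfaltigkeiten},
Math. Ann. 262 (1983).

\bibitem{Lt} S. Langton, \emph{Valuative criteria for families of vector bundles
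on algebraic varieties}, Ann. of Math. 101 (1975).

\bibitem{MS} S. Mukai and F. Sakai, \emph{Maximal subbundles of vector bundles
on a curve}, Manuscripta Math. 52 (1985).

\bibitem{MN} D. Mumford and P. Newstead, \emph{Periods of a moduli space of
bundles on curves}, Amer. J. Math. 90 (1968).

\bibitem{NR1} M. S. Narasimhan and S. Ramanan, \emph{Deformations of the moduli
space of vector bundles over an algebraic curve}, Ann. of Math. 101 (1975).

\bibitem{NR2} M. S. Narasimhan and S. Ramanan, \emph{Geometry of Hecke cycles I},
in: C. P. Ramanujam, a tribute, Springer, 1978.

\bibitem{NS} M. S. Narasimhan and C. S. Seshadri, \emph{Stable and unitary vector
bundles on a compact Riemann surface}, Ann. of Math. 82 (1965).

\bibitem{PR} M. Popa and M. Roth, \emph{Stable maps and Quot schemes}, Invent.
Math. 152 (2003).

\bibitem{Sun} X. Sun, \emph{Minimal rational curves on moduli spaces of stable
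bundles}, Math. Ann. 331 (2005).

\bibitem{Ty} A. N. Tyurin, \emph{Analogs of Torelli's theorem for
multidimensional vector bundles over an arbitrary algebraic curve}, Izv. Akad.
Nauk SSSR Ser. Mat. 34 (1970).

\bibitem{Wa} R. S. Ward, \emph{On self-dual gauge fields}, Phys. Lett. A 61
(1977).

\end{thebibliography}

\end{document}
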